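\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\CL}{\mathcal{B}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rn}{\mathrm{r}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\smnoind}{\smallskip\noindent}

\begin{document}

\title[A short proof of duality for operator systems]{A short proof of the duality theorem for operator systems with generating cones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $S$ be a complete, not necessarily unital, operator system whose cone is generating.
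Jia and Ng proved that $S^*$ can be renormed into a dual operator system $S^\rd$, that $(S^\rd)^\rd\to S^{**}$ is a completely contractive weak$^*$-homeomorphic complete order isomorphism, and that $S\mapsto S^\rd$ is a faithful functor.
For approximately unital systems, which are those with unital biduals, they showed that this map is completely isometric and that the functor is full.

We give a short self-contained proof of all these statements.
The tools are the Hahn--Banach theorem, the closed range theorem and the GNS construction.
In the approximately unital case, the constant $4$ comparing the matrix norms of $S^*$ and $S^\rd$ is replaced by the optimal constant $2$.
\end{abstract}

\maketitle

\section{Introduction and Notations}

The dual of a finite dimensional unital operator system can be made into an operator system, by a theorem of Choi and Effros \cite{CE}.
For an arbitrary unital system $S$, Kavruk, Paulsen, Todorov and Tomforde \cite[Theorem 2.4]{KPTT} represented $S^*$ on a Hilbert space by evaluating at positive matrix contractions.
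C.-K. Ng \cite{Ng} turned this representation into a duality $S\mapsto S^\rd$ for ``dualizable'' systems (see also \cite{HKM}), and Jia and Ng \cite{JN} extended it to systems with generating cones.
The aim of this article is to give a simpler proof of their duality theorem.

Suppose that the completion of an operator system $S$ has a generating cone.
The first half of that theorem (Proposition 5.7, Corollary 5.9 and Theorem 5.11 of \cite{JN}) consists of the following.
\begin{itemize}
\item The canonical map $S^*\to S^\rd$ is a complete order isomorphism and an isomorphism of dual Banach spaces, and $S^\rd$ has a generating cone (see Theorem \ref{thm:main}(a)).
\item The canonical map $\beta_S:(S^\rd)^\rd\to S^{**}$ is a completely contractive weak$^*$-homeomorphic complete order isomorphism (see Theorem \ref{thm:main}(b)), and there are criteria for it to be completely isometric (see Theorem \ref{thm:isom}).
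\item $S\mapsto S^\rd$ is a faithful contravariant functor (see Theorem \ref{thm:main}(c)).
\end{itemize}
The second half (Theorem 6.7, Proposition 6.8 and Theorem 6.9 of \cite{JN}) concerns approximately unital systems, such as those of Connes and van Suijlekom \cite{CvS2}.
\begin{itemize}
\item A complete $^*$-operator space with a closed matrix cone is approximately unital if and only if its bidual is a unital operator system (see Theorem \ref{thm:unital}).
\item If $S$ is approximately unital, then $S^*\to S^\rd$ is an operator space isomorphism and $\beta_S$ is a complete isometry. On complete systems of this kind, the functor is full and injective on objects (see Theorem \ref{thm:approx}).
\end{itemize}

The proof in \cite{JN} passes through the Effros--Winkler separation theorem, matrix gauges, an isometric identification of $M_n(X)^{**}$ with $M_n(X^{**})$, Werner's unitization, a universal property of $S^\rd$, polar calculus in ordered normed spaces, and the duality results of \cite{Ng}.
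Ng and Tan \cite[Lemma 3.1]{NT} have since given a shorter derivation of the first point above.
It uses a pre-adjoint and the open mapping theorem, as we do, but it still draws on \cite[Lemma 4.2]{JN} and on the weak$^*$-density of positive matrix contractions in the bidual.

None of these results will be assumed here.
We keep the underlying ordered spaces fixed, so that all the canonical maps become identity maps and only norms have to be compared.
Let $P(X)$ be the set of positive matrix contractions over $X$.
The norms of $S^{**}$ and $(S^\rd)^\rd$ are suprema of the same expression, taken over the two sets
$$P(S^*)\subseteq P(S^\rd).$$
This inclusion is the complete contractivity of $\beta_S$.
When it is an equality, $\beta_S$ is completely isometric and fullness follows at once.
The ingredients are classical in origin, and are credited and proved where they appear.

Let us now fix the notation.
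To avoid trivialities, the spaces we start from are non-zero.
As in \cite{Ng, JN}, a \emph{SMOS} is an operator space $X$ with an involution that is isometric on each $M_n(X)$, and with closed convex cones $M_n(X)_+\subseteq M_n(X)_\sa$ such that $\alpha^*M_m(X)_+\alpha\subseteq M_n(X)_+$ for $\alpha\in M_{m,n}$.
Its cone is \emph{generating} if $X_+$ spans $X$.
The completion $\tilde X$ carries the closures of these cones.
We write $P(X)$ for the disjoint union of the sets $\{u\in M_n(X)_+:\|u\|\leq 1\}$, $n\geq 1$.
Completely positive maps are self-adjoint by definition, and \emph{ccp} means completely positive and completely contractive.
A \emph{positive functional} is bounded, self-adjoint and non-negative on the cone.
A bounded real functional on $M_n(X)_\sa$ is identified with its complexification, which has the same norm.

An \emph{operator system} is a SMOS that can be identified with a self-adjoint subspace of some $\CL(H)$.
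It is \emph{unital} if the subspace can be chosen to contain $1$.
A \emph{dual operator system} is a weak$^*$-closed self-adjoint subspace of some $\CL(H)$, together with its weak$^*$-topology.

The dual $X^*=\tilde X^*$ is a SMOS with $M_m(X^*)=\CB(X,M_m)$, the cone consisting of the completely positive maps.
Its weak$^*$-topology is always $\sigma(X^*,\tilde X)$.
Recall that every bounded map into $M_m$ is completely bounded, and that $X\subseteq X^{**}$ completely isometrically (see \cite{ER}).
We drop the superscripts on amplifications of maps, and put
$$f(z):=\big[z_{ij}(f_{kl})\big]_{(i,k),(j,l)}\in M_n\otimes M_m\qquad (f\in M_m(X^*);\ z\in M_n(X^{**})).$$
By the definition of $X^{**}$, one has $\|z\|=\sup_{\|f\|\leq 1}\|f(z)\|$, and a self-adjoint $z$ is positive if and only if $f(z)\geq 0$ for all $f\in P(X^*)$.
Functionals on $M_n(X)$, and linear identities involving them, are extended to $M_n(X^{**})$ by entrywise weak$^*$-continuity.

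\section{Preliminaries: Three technical results}

Let $X$ be a SMOS.
The formula $F(x)=\sum_{k,l}f(x_{kl})_{kl}$ gives an adjoint preserving bijection $f\leftrightarrow F$ between $M_n(X^*)$ and $M_n(X)^*$.
Identify $\BC^m\otimes\BC^n$ with $M_{m,n}$ under the Hilbert--Schmidt norm.
Expanding both sides, one sees that
\begin{equation}\label{eqt:choi}
F(\xi^*u\eta)=\la f(u)\eta,\xi\ra\qquad (u\in M_m(X^{**});\ \xi,\eta\in M_{m,n}).
\end{equation}
Our first lemma goes back to \cite[\S 4]{CE}.

\begin{lem}\label{lem:order}
Let $X$ be a SMOS.
An element $z\in M_n(X^{**})_\sa$ is positive if and only if $F(z)\geq 0$ for every positive functional $F$ on $M_n(X)$.
In particular, $M_n(X)\cap M_n(X^{**})_+=M_n(X)_+$, and $X^*_+$ is the set of positive functionals on $X$.
\end{lem}
\begin{proof}
If $F$ is positive, then \eqref{eqt:choi} with $\xi=\eta$ shows that the corresponding $f$ is completely positive.
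(For $n=1$, this is the last claim.)
So $z\geq 0$ implies $F(z)=\la f(z)I_n,I_n\ra\geq 0$.
Conversely, $\la f(\cdot)\xi,\xi\ra$ is a positive functional on $M_n(X)$ for every $f\in P(X^*)$ and every vector $\xi$.
The remaining claim follows by separating a point from the closed cone $M_n(X)_+$.
\end{proof}

We will use the GNS construction in the following form.
A positive functional $G$ on $M_n(\CL(H))$ can be written as
\begin{equation}\label{eqt:GNS}
G(h)=\la g(h)\zeta,\zeta\ra,\quad\text{with } g:\CL(H)\to M_k\text{ unital ccp and }\zeta\in(\BC^k)^n.
\end{equation}
Indeed, the GNS representation is the amplification of a unital representation of $\CL(H)$, and $g$ is the compression of the latter to the span of the $n$ components of the cyclic vector.

Part (a) below is the matrix valued case of the Wittstock--Haagerup--Paulsen factorization, and we prove it by Paulsen's off-diagonal technique (see \cite[Chapter 8]{Paul}).
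The norm formula in part (b) appears in \cite[\S 2]{Ng}.

\begin{lem}\label{lem:factor}
Let $S\subseteq \CL(H)$ be an operator system.

\smnoind
(a) Every complete contraction $f:S\to M_n$ has the form $\alpha_1^*g(\cdot)\alpha_2$, where $g\in P(S^*)$ and $\alpha_1,\alpha_2$ are scalar isometries.

\smnoind
(b) $S^*$ has a generating cone, and $\|z\|=\sup_{g\in P(S^*)}\|g(z)\|$ for $z\in M_n(S^{**})$.
\end{lem}
\begin{proof}
(a) Let $F$ correspond to $f$.
On the real subspace of $M_{2n}(\CL(H))_\sa$ formed by the matrices
$$h=\begin{pmatrix}\gamma\otimes 1&x\\ x^*&\delta\otimes 1\end{pmatrix}\qquad (\gamma,\delta\in (M_n)_\sa;\ x\in M_n(S)),$$
define $G(h):=\Tr\gamma+\Tr\delta+2\R F(x)$.
If $h\geq 0$ and $\gamma,\delta$ are invertible, then $x=\gamma^{1/2}w\delta^{1/2}$ for a contraction $w\in M_n(S)$.
By \eqref{eqt:choi}, $|F(x)|\leq(\Tr\gamma\,\Tr\delta)^{1/2}$, and so $G(h)\geq 0$.
Replacing $h$ by $h+\epsilon 1$ removes the invertibility assumption.
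Hence $\|G\|=G(1)$, and a Hahn--Banach extension of $G$ to $M_{2n}(\CL(H))$ is positive.

Write this extension as in \eqref{eqt:GNS}, with $\zeta=(\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_n)$.
Taking $x=0$ shows that $(\xi_k)$ and $(\eta_l)$ are orthonormal families.
Taking $\gamma=\delta=0$ shows that $f(y)_{kl}=\la g(y)\eta_l,\xi_k\ra$ for $y\in S$.
Let $\alpha_1$ and $\alpha_2$ have these families as their columns.

\smnoind
(b) The first claim follows from the case $n=1$ of part (a), by polarization.
The second holds because $\|f(z)\|\leq\|g(z)\|$ in part (a).
\end{proof}

For a SMOS $X$ and $f\in M_m(X^*)$, set
$$\|f\|^\rn:={\sup}_{u\in P(X)}\|f(u)\|\leq \|f\|.$$
This quantity is the same for $X$ and $\tilde X$, because $P(X)$ is dense in $P(\tilde X)$.

The third lemma is needed only for the statements about norms of positive elements, complete isometries and approximately unital systems.
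It takes the place of \cite[Corollary 3.7(b)]{JN}, and its proof is a version of Bonsall's domination argument for scalar functionals \cite{Bon}.

\begin{lem}\label{lem:dens}
If $S\subseteq\CL(H)$ is an operator system, then $\|f(z)\|\leq\|f\|^\rn$ for all $f\in M_m(S^*)$ and $z\in P(S^{**})$.
\end{lem}
\begin{proof}
Suppose that $z\in M_n(S^{**})$.
Fix unit vectors $\xi,\eta$ and $t>\|f\|^\rn$, and define $F(x):=t^{-1}\R\la f(x)\eta,\xi\ra$ for $x\in M_n(S)_\sa$.
Then $F(u)\leq\|u\|$ for $u\geq 0$, and we have to show that $F(z)\leq 1$.
Consider the convex sets
\begin{align*}
D&:=\{u\in M_n(S)_+:F(u)\geq 1\},\\
U&:=\{h\in M_n(\CL(H))_\sa: h\leq s1\text{ for some }s<1\}.
\end{align*}
They are disjoint, and $U$ is an open neighborhood of $0$.
So there is a bounded real functional $G$ with $G<1$ on $U$ and $G\geq 1$ on $D$ (take $G=0$ if $D=\emptyset$).
The first condition makes $G$ positive with $G(1)\leq 1$.
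If $u\in M_n(S)_+$ and $F(u)>0$, then $u/F(u)\in D$, so that $G(u)\geq F(u)$.
This inequality is trivial when $F(u)\leq 0$.
Thus, $G-F$ is a positive functional on $M_n(S)$.
By Lemma \ref{lem:order} and \eqref{eqt:GNS}, with $g$ restricted to $S$,
$$F(z)\leq\la g(z)\zeta,\zeta\ra\leq\|\zeta\|^2=G(1)\leq 1.\qedhere$$
\end{proof}

\section{The dual functor and the double dual}

Let $X$ be a complete SMOS, and let $n(u)$ denote the size of a matrix $u\in P(X)$.
Put $K:=\bigoplus_{u\in P(X)}\BC^{n(u)}$ and define
$$\iota_{X^*}:X^*\to\CL(K),\qquad \iota_{X^*}(f):={\bigoplus}_{u\in P(X)}f(u).$$
For $f\in M_m(X^*)$, the operator $\iota_{X^*}(f)$ is unitarily equivalent to $\bigoplus_u f(u)$.
Hence, $\iota_{X^*}$ is ccp and $\|\iota_{X^*}(f)\|=\|f\|^\rn$.
The dual operator system $X^\rd$ is the weak$^*$-closure of the range of $\iota_{X^*}$.
For an incomplete $X$, one sets $X^\rd:=\tilde X^\rd$.
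This is the description of $X^\rd$ given in the proof of \cite[Theorem 4.8]{JN}.

\begin{prop}\label{prop:iota}
A complete SMOS $X$ has a generating cone if and only if $\iota_{X^*}$ is bounded below.
In this case, $\iota_{X^*}:X^*\to X^\rd$ is a Banach space isomorphism, a weak$^*$-homeomorphism and a complete order isomorphism.
\end{prop}
\begin{proof}
For a trace class operator $\tau$ on $K$ with diagonal blocks $\tau_u$, put
$$q(\tau):={\sum}_{u\in P(X)}\ {\sum}_{i,j}(\tau_u)_{ji}\,u_{ij}\in X.$$
When $\tau_u=\eta\xi^*$ has rank one, the inner sum is $\xi^*u\eta$.
So, in general, the inner sum has norm at most $\|\tau_u\|_1$, and it is positive when $\tau_u$ is.
Therefore, $q$ is a well-defined positive contraction.
Moreover, $f(q(\tau))=\Tr(\tau\,\iota_{X^*}(f))$, which means that $q^*=\iota_{X^*}$.

The range of $q$ contains every positive contraction in $X$, and the trace class is spanned by its positive elements.
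Hence, the range of $q$ is exactly the span of $X_+$.
By the closed range theorem, $q$ is surjective if and only if $q^*$ is bounded below.
In that case $q$ is open, and $q^*$ is a norm and weak$^*$-homeomorphism onto the weak$^*$-closed space $(\ker q)^\perp$, which must be $X^\rd$.
Finally, for a self-adjoint $f\in M_m(X^*)$, the condition $\iota_{X^*}(f)\geq 0$ says that $f(u)\geq 0$ for all $u\in P(X)$, and this is complete positivity.
\end{proof}

\begin{thm}\label{thm:main}
Let $S$ and $T$ be operator systems whose completions have generating cones.

\smnoind
(a) $\iota_{S^*}:S^*\to S^\rd$ is a completely contractive complete order isomorphism, a Banach space isomorphism and a weak$^*$-homeomorphism.
The dual operator system $S^\rd$ has a generating cone.

\smnoind
(b) There is a unique map $\beta_S:(S^\rd)^\rd\to S^{**}$ with $\beta_S\circ\iota_{(S^\rd)^*}=\iota_{S^*}^*$.
It is a completely contractive weak$^*$-homeomorphic complete order isomorphism.
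Both $\beta_S$ and $\iota_{S^*}^*$ preserve the norms of positive matrices.

\smnoind
(c) For each ccp map $\varphi:S\to T$, there is a unique weak$^*$-continuous ccp map $\varphi^\rd:T^\rd\to S^\rd$ with $\varphi^\rd\circ\iota_{T^*}=\iota_{S^*}\circ\varphi^*$.
This defines a faithful contravariant functor.
\end{thm}
\begin{proof}
(a) Apply Proposition \ref{prop:iota} to $\tilde S$, and use Lemma \ref{lem:factor}(b).

\smnoind
(b) By part (a), we may regard $S^\rd$ as $S^*$ with the matrix norm $\|\cdot\|^\rn$.
The two spaces have the same bounded functionals and the same cones.
So $(S^\rd)^*$ is $S^{**}$, with its usual cones and weak$^*$-topology, under a new matrix norm $\|\cdot\|_{\rd*}$.
Proposition \ref{prop:iota}, applied to $S^\rd$, shows that the same is true of $(S^\rd)^\rd$, with a matrix norm $\|\cdot\|_{\rd\rd}$.
Under these identifications, $\iota_{S^*}^*$, $\iota_{(S^\rd)^*}$ and $\beta_S$ are identity maps, and only the norms remain to be compared.
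Lemma \ref{lem:factor}(b) and the inclusion $P(S^*)\subseteq P(S^\rd)$ give
\begin{equation}\label{eqt:chain}
\|z\|=\sup_{f\in P(S^*)}\|f(z)\|\ \leq\ \|z\|_{\rd\rd}=\sup_{f\in P(S^\rd)}\|f(z)\|\ \leq\ \|z\|_{\rd*}=\sup_{\|f\|^\rn\leq 1}\|f(z)\|.
\end{equation}
So $\beta_S$ is a complete contraction.
If $z$ is positive, then Lemma \ref{lem:dens} gives $\|z\|_{\rd*}\leq\|z\|$, and the three norms agree.

\smnoind
(c) Under the same identifications, $\varphi^\rd$ has to be $\varphi^*$.
This map is completely positive, and it is weak$^*$-continuous because $\varphi$ extends to the completions.
Since $\varphi$ sends $P(S)$ into $P(T)$, we have $\|g\circ\varphi\|^\rn\leq\|g\|^\rn$ for $g\in M_m(T^*)$.
Finally, taking adjoints is functorial, and $\varphi^*$ determines $\varphi$.
\end{proof}

We keep these identifications from now on.
Isomorphisms of dual operator systems are understood to preserve matrix norms, matrix cones and weak$^*$-topologies.

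The next result contains parts (c) and (d) of \cite[Theorem 5.11]{JN} (see also the related study of tight operator systems in \cite{NT}).
Inserting Statement (2) is what makes its proof short.

\begin{thm}\label{thm:isom}
Let $S$ be an operator system such that $\tilde S$ has a generating cone.

\smnoind
(a) The following are equivalent.
\begin{enumerate}
\item $\beta_S$ is a complete isometry.
\item $P(S^\rd)=P(S^*)$; that is, $\|f\|=\|f\|^\rn$ for every positive $f\in M_m(S^*)$ and every $m$.
\item There is a complete contraction $\Phi:S\to(S^\rd)^\rd$ such that $\beta_S\circ\Phi$ is the inclusion $S\subseteq S^{**}$.
\item $S^{**}$ is isomorphic to $T^\rd$ for some complete operator system $T$.
\end{enumerate}

\smnoind
(b) These statements hold if, for every $n$ and every $x\in M_n(S)_\sa$ with $\|x\|<1$, there is $u\in P(S^{**})$ with $-u\leq x\leq u$.
In particular, they hold if $S$ or $S^{**}$ is matrix regular, since the existence of such $u$ is part of that definition.
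\end{thm}
\begin{proof}
(a) Relation \eqref{eqt:chain} gives (2)$\Rightarrow$(1).
If (1) holds, then (3) and (4) hold with $\Phi=\beta_S^{-1}|_S$ and $T=S^\rd$.

\smnoind
(3)$\Rightarrow$(2).
For $f\in P(S^\rd)$ and $x\in M_n(S)$, one has $\|f(x)\|\leq\|x\|_{\rd\rd}\leq\|x\|$.

\smnoind
(4)$\Rightarrow$(2).
Identify $S^{**}$ with $T^\rd$, and regard $f\in P(S^\rd)$ as a weak$^*$-continuous completely positive map $T^\rd\to M_m$.
The map $\iota_{T^*}$ is weak$^*$-continuous, being the adjoint of $q$.
Hence, $f\circ\iota_{T^*}$ is evaluation at some $u\in M_m(T)$, and $u\geq 0$ by Lemma \ref{lem:order}.
For $g\in P(T^*)$, we have $\iota_{T^*}(g)\in P(S^{**})$, and so $\|g(u)\|\leq 1$ by Lemma \ref{lem:dens}.
Now Lemma \ref{lem:factor}(b) gives $u\in P(T)$.
Thus, $f$ agrees with compression to the summand indexed by $u$, first on $\iota_{T^*}(T^*)$ and then, by continuity, on $T^\rd$.
Consequently, $\|f\|\leq 1$.

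\smnoind
(b) Let $f\in M_m(S^*)_+$, and let $x$ and $u$ be as in the statement.
From $-f(u)\leq f(x)\leq f(u)$ and Lemma \ref{lem:dens}, we get $\|f(x)\|\leq\|f\|^\rn$.
A general $x$ with $\|x\|<1$ is a corner of the self-adjoint matrix $\left(\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right)$, which has the same norm.
This proves (2).
\end{proof}

\section{Approximately unital operator systems}

Let $X$ be a SMOS.
For $b\in X^{**}_\sa$ and $x\in M_n(X)$, we write
$$[b,x]:=\begin{pmatrix}I_n\otimes b&x\\x^*&I_n\otimes b\end{pmatrix}.$$
Given an increasing net $a=\{a_i\}$ in $X_+$, set
\begin{align*}
\|x\|_a&:=\inf\{t\geq 0:[ta_i,x]\geq 0\text{ for some }i\},\\
\|x\|_a^w&:=\inf\{t\geq 0:{\lim}_iF([ta_i,x])\in[0,+\infty]\text{ for all positive }F\in M_{2n}(X)^*\}.
\end{align*}
As the net increases, the limits exist and $\|x\|_a^w\leq\|x\|_a$.

\begin{defn}[{\cite[Definition 6.1]{JN}}]
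The net $a$ is \emph{matrix norm defining} if $\|\cdot\|_a=\|\cdot\|$ on every $M_n(X)$, and \emph{weakly matrix norm defining} if $\|\cdot\|_a^w=\|\cdot\|$ on every $M_n(X)$.
If a net of the second kind exists, then $X$ is \emph{approximately unital}.
\end{defn}

Suppose that $p\in X^{**}_\sa$ satisfies $f(a_i)\to f(p)$ for all $f\in X^*_+$.
For a positive $F$, the functional $b\mapsto F(I_{2n}\otimes b)$ is positive, and so $F([ta_i,x])\to F([tp,x])$.
Lemma \ref{lem:order} then gives
\begin{equation}\label{eqt:p}
\|x\|_a^w=\inf\{t\geq 0:[tp,x]\geq 0\}\qquad(x\in M_n(X)).
\end{equation}

To construct nets, we need the following classical fact (see K.-F. Ng \cite{Ng69}).

\begin{lem}\label{lem:directed}
Let $E$ be a real Banach space with a closed cone, such that $\|f+g\|=\|f\|+\|g\|$ for positive functionals $f,g$.
Then any two elements of the open unit ball of $E$ have a common upper bound in that ball.
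\end{lem}
\begin{proof}
If $\|x\|,\|y\|\leq r$, then $(x,y)$ lies in the closure of the convex set
$$D:=\{(c-u,c-v):\|c\|\leq r;\ u,v\in E_+\}.$$
Otherwise, some pair of functionals $(f,g)$ would have supremum on $D$ less than $f(x)+g(y)$.
This forces $f$ and $g$ to be positive, and then that supremum is $r\|f+g\|=r\|f\|+r\|g\|\geq f(x)+g(y)$, a contradiction.

Now let $x_0,y_0$ be in the open unit ball.
Choose $r_k>0$ with $\|x_0\|,\|y_0\|\leq r_0$ and $\sum_{k\geq 0}r_k<1$.
By the above, we find inductively $c_k,x_{k+1},y_{k+1}$ with $\|c_k\|\leq r_k$, with $\|x_{k+1}\|,\|y_{k+1}\|\leq r_{k+1}$, and with
$$x_k\leq c_k+x_{k+1}\quad\text{and}\quad y_k\leq c_k+y_{k+1}.$$
Then $\sum_kc_k$ is the required upper bound.
\end{proof}

\begin{thm}\label{thm:unital}
Let $X$ be a SMOS.

\smnoind
(a) Each of the following statements implies the next one, and all three are equivalent when $X$ is complete.
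\begin{enumerate}
\item[(U1)] $X$ is approximately unital.
\item[(U2)] $X^{**}$ is a unital operator system (and hence $X$ is an operator system).
\item[(U3)] The set $O^+:=\{b\in\tilde X_+:\|b\|<1\}$ is upward directed. As a net, it is an approximate order unit and is weakly matrix norm defining for $\tilde X$.
\end{enumerate}

\smnoind
(b) A matrix norm defining net is weakly matrix norm defining.
\end{thm}
\begin{proof}
(a) (U1)$\Rightarrow$(U2).
Let $\{a_i\}$ be weakly matrix norm defining.
Since $[a_i,a_i]\geq 0$, we have $\|a_i\|\leq 1$.
So the net has a weak$^*$-cluster point $p$, which is a positive contraction in $X^{**}$.
By monotonicity, $f(a_i)\to f(p)$ for $f\in X^*_+$.
Hence, the right hand side of \eqref{eqt:p} equals $\|x\|$.

Let $f\in M_m(X^*)_+$ be non-zero.
Applying $f$ to $[tp,x]\geq 0$ gives
$$[tf(p),f(x)]\geq 0\qquad(x\in M_n(X);\ t>\|x\|).$$
It follows that $\|f\|\leq\|f(p)\|$, and that $f(x)$ and $f(x)^*$ vanish on $\ker f(p)$ for $x\in X$.
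Therefore,
\begin{equation}\label{eqt:normalize}
f=\alpha^*g(\cdot)\alpha,
\end{equation}
where $\alpha$ is $f(p)^{1/2}$ regarded as a map onto its range, and $g$ belongs to the set $\mathcal U$ of all completely positive matrices over $X^*$ that send $p$ to an identity matrix.
The inequality $\|g\|\leq\|g(p)\|$ shows that $\mathcal U\subseteq P(X^*)$.

Define $\Pi(z):=\bigoplus_{g\in\mathcal U}g(z)$ for $z\in X^{**}$.
This map is ccp, and $\Pi(p)=1$.
By \eqref{eqt:normalize}, a self-adjoint $z\in M_n(X^{**})$ is positive if and only if $\Pi(z)$ is.
In particular, $[tp,x]\geq 0$ if and only if $\|\Pi(x)\|\leq t$.
So $\Pi$ is completely isometric on $X$, and $X$ is an operator system by Lemma \ref{lem:order}.
Lemma \ref{lem:factor}(b) now applies to $X$.
As $\|\alpha\|\leq 1$ in \eqref{eqt:normalize} when $f\in P(X^*)$, we obtain
$$\|z\|={\sup}_{f\in P(X^*)}\|f(z)\|\leq\|\Pi(z)\|\qquad(z\in M_n(X^{**})).$$
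Thus, $\Pi$ identifies $X^{**}$ with a unital operator system.

\smnoind
(U2)$\Rightarrow$(U3).
We may assume that $X$ is complete.
Let $p$ be the unit of $X^{**}$.
Since $\|p\|=1$ and $x\leq\|x\|p$ for $x\in X_\sa$, every $f\in X^*_+$ satisfies $\|f\|=f(p)$.
So Lemma \ref{lem:directed} applies to $X_\sa$, and $O^+$ is directed.
For $x\in X_\sa$ with $\|x\|<1$, the same lemma gives $b\in O^+$ with $\pm x\leq b$.
This says that $O^+$ is an approximate order unit.
It also shows that
$${\lim}_{b\in O^+}f(b)=\|f\|=f(p)\qquad (f\in X^*_+).$$
Hence \eqref{eqt:p} holds for this net, and its right hand side is $\|x\|$ because $p$ is the unit.

\smnoind
For a complete $X$, Statement (U3) contains Statement (U1).

\smnoind
(b) Let $a=\{a_i\}$ be matrix norm defining, and let $t$ belong to the set whose infimum is $\|x\|_a^w$.
We have to show that $\|x\|_a\leq t$.
The convex hull $C$ of the matrices $[ta_i,x]$ is at distance zero from $M_{2n}(X)_+$, since otherwise separation would produce a positive $F$ with $\sup F(C)<0$.
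So, for $\epsilon>0$, there are $c\in C$ and a self-adjoint $y$ with $\|y\|<\epsilon$ and $c+y\geq 0$.
For large $i$, we have $c\leq[ta_i,x]$ and $[\epsilon a_i,y]\geq 0$, and the latter implies $y\leq\epsilon I_{2n}\otimes a_i$.
Hence, $[(t+\epsilon)a_i,x]\geq 0$.
\end{proof}

The $2\times 2$ matrix in the next proof is the one used for unital systems in \cite[Theorem 2.4]{KPTT}.
Lemma \ref{lem:dens} allows us to use it when the unit lies only in the bidual.

\begin{thm}\label{thm:approx}
Let $S$ be an approximately unital operator system.

\smnoind
(a) One has $\|f\|^\rn\leq\|f\|\leq 2\|f\|^\rn$ for $f\in M_m(S^*)$.
Consequently, $\tilde S$ has a generating cone and $\iota_{S^*}:S^*\to S^\rd$ is an operator space isomorphism.

\smnoind
(b) $\|f\|=\|f\|^\rn$ for $f\in M_m(S^*)_+$, and $\beta_S$ is a complete isometry.

\smnoind
(c) On approximately unital complete operator systems, the dual functor is faithful and full.
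It is also injective on objects, in the sense that every isomorphism $T^\rd\to S^\rd$ comes from an isomorphism $S\to T$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:unital}(a), $S^{**}$ has a unit $p$.

\smnoind
(a) If $x\in M_n(S)$ and $\|x\|\leq 1$, then $w:=\frac12[p,x]$ belongs to $P(S^{**})$.
As $\frac12f(x)$ is a corner of $f(w)$, Lemma \ref{lem:dens} gives $\|f(x)\|\leq 2\|f\|^\rn$.
The rest follows from Proposition \ref{prop:iota}.

\smnoind
(b) Apply Theorem \ref{thm:isom}(b) with $u=I_n\otimes p$.

\smnoind
(c) Let $S$ and $T$ be complete and approximately unital.
Faithfulness is part of Theorem \ref{thm:main}(c).
A weak$^*$-continuous ccp map $\Phi:T^\rd\to S^\rd$ is the adjoint of a bounded self-adjoint map $\varphi:S\to T$.
For $g\in P(T^*)\subseteq P(T^\rd)$, part (b) gives
$$g\circ\varphi=\Phi(g)\in P(S^\rd)=P(S^*).$$
Thus, for $x\in M_n(S)$, the matrix $g(\varphi(x))$ has norm at most $\|x\|$ and is positive when $x$ is.
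By Lemmas \ref{lem:factor}(b) and \ref{lem:order}, $\varphi$ is ccp, and $\Phi=\varphi^\rd$.
If $\Phi$ is an isomorphism, then the same argument for $\Phi^{-1}$ shows that $\varphi$ has a ccp inverse.
\end{proof}

The constant in \cite[Proposition 6.8(b)]{JN} is $4$.
The constant $2$ cannot be lowered, because the functional $f(s,t)=s-t$ on the $C^*$-algebra $\BC^2$ has $\|f\|=2$ and $\|f\|^\rn=1$.

Finally, consider the operator system $\mathcal E$ that Connes and van Suijlekom associate with a tolerance relation on a path metric measure space with a measure of full support.
By \cite[Proposition 4.10(3)]{CvS2}, it has a matrix norm defining approximate order unit.
Theorem \ref{thm:unital} therefore recovers the application in \cite[Corollary 6.12]{JN}.

\begin{cor}
Both $\mathcal E$ and its completion are approximately unital, and Theorems \ref{thm:main} and \ref{thm:approx} apply to them.
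\end{cor}

\end{document}
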